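\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\tO}{\widetilde O}
\newcommand{\src}{\mathsf{src}}
\newcommand{\snk}{\mathsf{snk}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\val}{\operatorname{val}}

\title{The Quantum Query Complexity of Vertex Connectivity\\
is $\widetilde\Theta(n^{3/2})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deciding whether an $n$-vertex graph is connected takes $\Theta(n^{3/2})$
quantum queries to its adjacency matrix [DHHM SICOMP'06], and $\tO(n^{3/2})$
queries suffice for s-t vertex connectivity [BvdBEMN FOCS'22]. For global
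vertex connectivity the best upper bound was $\tO(n^{7/4})$ [Senge '26]. We
close this gap: a minimum vertex cut of an unweighted graph, undirected or
directed, can be found with $\tO(n^{3/2})$ quantum queries.

The main step reduces the global problem to bipartite matching instances whose
left sides have $\tO(n)$ vertices in total. To carry it out, we give a
cutting-plane algorithm for local flows whose cost depends on the value of the
flow, although the relevant part of the network is not known in advance.
\end{abstract}

\section{Introduction}

The \emph{vertex connectivity} $\kappa(G)$ of a simple graph $G$ is the least
number of vertices that must be deleted to leave a disconnected graph or a
single vertex. For a directed graph, ``disconnected'' means not strongly
connected. In the \emph{s-t} version, the two vertices to be separated are part
of the input, and the problem reduces to bipartite matching.

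We study the number of quantum queries to the adjacency matrix needed to compute
$\kappa(G)$. D\"urr, Heiligman, H{\o}yer and Mhalla~\cite{DHHM} proved that
connectivity has quantum query complexity $\Theta(n^{3/2})$. The bound
$\tO(n^{3/2})$ has since been reached for edge connectivity of simple
graphs~\cite{AL}, for bipartite matching and hence s-t vertex
connectivity~\cite{BBEMN}, and for general matching~\cite{LRLT}.\footnote{The
number of vertices is always $n$, and $\tO(\cdot)$ hides factors polynomial in
$\log n$.} Global vertex connectivity has remained between $\Omega(n^{3/2})$ and
$\tO(n^{7/4})$~\cite{Senge}. This leaves the following question.

\begin{center}
\emph{Does global vertex connectivity need polynomially more quantum queries\\
than s-t vertex connectivity?}
\end{center}

\subsection{Our Results}

We show that it does not, even in directed graphs.

\begin{theorem}\label{thm:main}
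There is a quantum algorithm that makes $\tO(n^{3/2})$ queries to the adjacency
matrix of a simple undirected or directed graph $G$ and, with probability at
least $2/3$, outputs $\kappa(G)$ and a minimum separator.
\end{theorem}

Since $\kappa(G)\ge1$ exactly when $G$ is connected, the lower bound
of~\cite{DHHM} shows that this is optimal up to polylogarithmic factors. Only
queries are counted. We make no claim about running time, and the logarithmic
factors are large and not optimized.

Theorem~\ref{thm:main} follows from a localization theorem. Write $N_G(A)$ for
the set of out-neighbors of $A$ that lie outside $A$.

\begin{theorem}\label{thm:list}
Given a nonempty vertex set $U$, one can use $\tO(|U|\sqrt n)$ quantum queries
to compute a list of pairs $(x,C)$ with $x\in C\subseteq U$ and
$\sum|C|=\tO(|U|)$, such that the following holds with probability
$1-O(1/\log n)$. Some minimizer $A$ of $|N_G(A)|$ over the nonempty subsets of
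$U$ satisfies $x\in A\subseteq C$ for a listed pair.
\end{theorem}

\paragraph{Previous Work.}
The closest result is the $\tO(n^{7/4})$-query algorithm for undirected graphs
reported in~\cite[Section 10.33.42]{Senge}. That report also notes the bound
$\tO((\kappa+1)n^{3/2})$ given by scan-first search forests.

Classically, Li, Nanongkai, Panigrahi, Saranurak and
Yingchareonthawornchai~\cite{LNPSY} reduce undirected vertex connectivity to
flow instances with a near-linear total number of \emph{edges}. The quantum cost
of a matching instance is governed by its number of \emph{vertices}, which that
reduction does not keep near-linear. Blikstad, Jiang, Mukhopadhyay and
Yingchareonthawornchai~\cite{BJMY} show that in two-party communication the
global problem is harder than the s-t problem by a factor of about $\sqrt n$. We
use two ideas from that paper: clustering vertices by neighborhood difference,
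which builds on~\cite{LNPSY}, and a sampling reduction to a single sink. For
directed \emph{edge} cuts, Fleischmann, Li, Saranurak and Wang~\cite{FLSW}
recently gave a near-linear-size reduction to maximum flow by sampling
arborescences. Our proof does not use it. Other tools are credited where they
appear.

\section{Technical Overview}

Let $L$ be the smaller side of a minimum cut and let $S$ be its separator.

\paragraph{The bottleneck at $n^{7/4}$.}
One can sample $n/|L|$ sources and run Grover search over their s-t problems.
This takes about $n^2/\sqrt{|L|}$ queries. Alternatively, the vertices of $L$
have neighborhoods that differ in $O(|L|)$ places~\cite{LNPSY,BJMY}, and
learning such differences for all vertices takes about $n\sqrt{n|L|}$ queries.
Both bounds equal $n^{7/4}$ when $|L|=\sqrt n$. To do better, we give each source
$x$ its own container $C_x$, keep the containers nearly disjoint, and make sure
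that one of them holds \emph{all} of $L$.

\paragraph{Merging clusters when the separator is almost known.}
Start with singleton clusters. In each round, the root of each cluster routes
disjoint paths out of its cluster, and the cluster follows a randomly sampled
endpoint. A cluster rooted in $L$ can go astray only through $S$. Suppose that
almost every vertex of $S$ is either \emph{closed}, meaning that it is never
followed, or \emph{owned} by $x$, meaning that following it assigns the cluster
to $x$. Then it is likely that no cluster goes astray. Thus approximate
knowledge of $S$ gives a guarantee for every vertex of $L$.

\paragraph{Envelopes.}
We cannot identify $S$ approximately, since many other cuts may have almost the
same size. We instead surround it. For each source $x$ we compute an
\emph{envelope} $A_x$, a small set with a small boundary. If $x\in L$, almost all
of $S$ lies in $A_x$ or on its boundary. The envelope comes from a simultaneous
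binary search along the paths of a local flow. By penalizing overused vertices,
we make every vertex lie in only polylogarithmically many envelopes. This fails
only if $L$ holds a disproportionate share of the overused vertices, and then we
can hit $L$ with half as many sources.

\paragraph{Private and popular separators.}
Boundaries of envelopes may still overlap heavily. Call a vertex \emph{popular}
if it lies on many of them, and close the popular vertices. If a noticeable part
of $S$ is not popular, merging assigns all of $L$ to one source. Otherwise
merging gives every vertex of $L$ a set close to $S$. We cluster these sets and
set aside the common part in each cluster. This halves our bound on the
\emph{defect}, the number of separator vertices not yet set aside, and we
repeat. When the defect is zero, a graph search finds a minimum cut.

\paragraph{Organization.}
Section~\ref{sec:flow} gives the local flow algorithm, on which all these steps
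rely. Section~\ref{sec:scheme} states three subroutines and derives
Theorem~\ref{thm:list}. Sections~\ref{sec:layout}--\ref{sec:merge} construct the
subroutines, and Section~\ref{sec:final} proves Theorem~\ref{thm:main}.

\section{Preliminaries}

\subsection{Terminology}

The input $G=(V,E)$ is directed; an undirected edge is a pair of opposite arcs.
Let $\Gamma(A)=A\cup N_G(A)$. We write $A-B$ for set difference and
$A\triangle B$ for symmetric difference. Throughout,
\[ z=\lceil\log_2 n\rceil, \]
and $n$ exceeds a sufficiently large constant. ``With high probability''
(w.h.p.) means with probability $1-n^{-c}$ for a constant $c$ as large as needed.

\subsection{Computational Model}

A query reads one entry of the adjacency matrix, possibly in superposition. All
other computation is free. We need only two quantum tools.

\begin{fact}[\cite{Grover,DH}]\label{fact:search}
Given an ordered list of at most $n$ items and a predicate computable with $O(1)$
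queries, one can find the first item satisfying it, or report that none does,
with $\tO(\sqrt n)$ queries w.h.p. Given $k$ numbers, each computable exactly
with $q$ queries, one can find their minimum with $\tO(q\sqrt k)$ queries w.h.p.
\end{fact}

We call the first operation a \emph{search}. A procedure has \emph{cost $k$} if
it makes $\tO(k)$ searches, and hence $\tO(k\sqrt n)$ queries. We analyze all
procedures with error-free searches; the real execution agrees with this one
w.h.p. A subset of $V$ is \emph{explicit} if we know its elements, and
\emph{accessible} if we can test membership with at most one query.

\subsection{Problem Definitions}

Until Section~\ref{sec:final}, fix $U\subseteq V$, call its elements
\emph{rows}, and put
\[ m=|U|,\qquad \lambda=\min_{\emptyset\ne A\subseteq U}|N_G(A)|,\qquad
   \val(x,C)=\min_{x\in A\subseteq C}|N_G(A)|. \]
A pair $(x,C)$ is \emph{optimal} if $\val(x,C)=\lambda$. We fix a nonempty
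$L\subseteq U$ with $|N_G(L)|=\lambda$. It is used only in the analysis, and no
cost bound depends on an assumption about it.

The quantity $|N_G(A)|=|\Gamma(A)|-|A|$ depends only on the bipartite graph that
joins each row $u$ to $\Gamma(u)$. So we may rename the rows along any matching
of this graph.

\begin{definition}[Layout]
A \emph{layout} is a partition of $U$ into \emph{blocks}. Each block $W$ comes
with a known injection $M:W\to V$ such that $M(u)\in\Gamma(u)$, and with an
accessible set $D\subseteq V-M(W)$. The layout has \emph{defect at most $d$} if
$L$ lies in one block, and in that block $|\Gamma(L)-M(L)-D|\le d$.
\end{definition}

When working in a block, we identify each row $u$ with $M(u)$. We use the digraph
$H$ on $V$ with arcs from $M(u)$ to all other vertices of $\Gamma(u)$, for
$u\in W$. An arc of $H$ can be tested with one query. For $A\subseteq W$, let
$N(A)$ be its set of out-neighbors in $H$ outside $A$, and put
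\[ N[A]=A\cup N(A),\qquad \partial A=N(A)-D. \]
In the original names, $N(A)$ is $\Gamma(A)-M(A)$. Hence renaming preserves
neighborhood sizes, and $|N(A)|\ge\lambda$ for every nonempty $A\subseteq W$.
After renaming, $D\cap W=\emptyset$. In a block containing $L$ we write $S=N(L)$,
so $|S|=\lambda$ and the defect is $|\partial L|=|S-D|$. Rows are translated back
to their original names whenever they are output.

\begin{lemma}\label{lem:uncross}
If $L\subseteq W$ and $A\subseteq W$ meets $L$, then
$|S-N[A]|\le|\partial A\cap L|$. Consequently,
\begin{equation}\label{eq:union}
|\partial(A\cup L)|=|\partial A|-|\partial A\cap L|+|\partial L-N[A]|
\le|\partial A|.
\end{equation}
\end{lemma}
\begin{proof}
We have $N(A\cap L)\subseteq(\partial A\cap L)\cup(S\cap N[A])$, and
$|N(A\cap L)|\ge\lambda=|S|$. This gives the first claim. The equality holds
because $\partial(A\cup L)$ is the disjoint union of $\partial A-L$ and
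$\partial L-N[A]$.
\end{proof}

\subsection{Log-Concave Densities}

\begin{fact}[Gr\"unbaum's inequality; see~\cite{LV}]\label{fact:grunbaum}
Under a log-concave probability density, every closed halfspace containing the
mean has probability at least $1/e$.
\end{fact}

Marginals of log-concave densities, and their tail functions, are
log-concave~\cite{Prekopa}. Suppose that $\xi\ge0$ has a log-concave density and
mean at most $\gamma\le1/2$. Its tail function is $1$ at $0$, and is at most
$1-1/e$ at $\gamma$ by Fact~\ref{fact:grunbaum}. Therefore
\begin{equation}\label{eq:tail}
\Pr[\xi\ge1/2]\le(1-1/e)^{1/(2\gamma)}.
\end{equation}

\section{Local Flows by Cutting Planes}\label{sec:flow}

A \emph{network} has $n^{O(1)}$ nodes, including a source $\src$ and a sink
$\snk$. Its \emph{known} arcs have positive integer capacities bounded by
$n^{O(1)}$, or infinite capacity. Arcs into $\snk$ are finite. There are also
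\emph{hidden} arcs of infinite capacity between non-terminal nodes. Each node has
a known list of at most $n$ potential hidden out-arcs, and each of these can be
tested with $O(1)$ queries.

\begin{lemma}\label{lem:flow}
Let $1\le k\le n^{O(1)}$ be given. Suppose that the maximum flow value is at most
$k$, and that all but at most $k$ non-terminal nodes have an arc to $\snk$. Then
an integral maximum flow and a minimum cut can be found at cost $k$.
\end{lemma}

Cutting planes on the dual, and the method below for finding violated arcs, come
from the matching algorithm of~\cite{BBEMN}. Here the dimension must stay
$\tO(k)$. We therefore introduce a variable only when doing so decreases the
potential enough to pay for it.

\begin{proof}
We maintain an acyclic integral flow and an upper bound $r\le k$ on the maximum
flow value $r^*$ of its residual network. Initially $r=k$. While $r\ge1$, we run
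the following phase on the residual network. Hidden arcs become known when they
are found.

\paragraph{A phase.}
Set $\beta=z^3k/r\ge z^3$. Let $\eta=n^{-c}$ for a large constant $c$, and put
$\tau=\ln(1/\eta)=O(z)$ and $\gamma=1/(20\tau)$. We keep a set $\cA$ of
\emph{active} non-terminal nodes. Initially it consists of those with no residual
arc to $\snk$; there are at most $2k$. The \emph{current network} consists of the
known residual arcs within $\cA\cup\{\src,\snk\}$.

For $p\in[0,1]^{\cA}$, put $p_\src=1$ and $p_\snk=0$. Let $\mathcal K$ be the set
of such $p$ with $p_u\le p_v+\eta$ for every infinite arc $(u,v)$ of the current
network. Summing over its finite arcs, define
\[ \cE(p)=\sum_{(u,v)}\operatorname{cap}(u,v)\max(p_u-p_v,0),\qquad
   \Psi=\int_{\mathcal K}e^{-\beta\cE(p)}\,dp\le1. \]
The density $e^{-\beta\cE}/\Psi$ on $\mathcal K$ is log-concave. Let $\mu$ be its
mean. Apply either of the following steps, updating these objects each time,
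until neither applies.
\begin{enumerate}
\item[(a)] Find a hidden arc $(u,v)$ between active nodes with
$\mu_u>\mu_v+\eta$.
\item[(b)] Find a residual arc $(u,v)$, known or hidden, such that
$u\in\cA\cup\{\src\}$, $\mu_u\ge1-\gamma$, and $v$ is an inactive non-terminal.
Make $v$ active.
\end{enumerate}
Then augment by a maximum flow of the current network.

\paragraph{Number of steps.}
By Fact~\ref{fact:grunbaum}, step (a) multiplies $\Psi$ by at most $1-1/e$. In
step (b), both $(u,v)$ and $(v,\snk)$ have capacity at least one. So for every
feasible value of $p_v$, the value of $\cE$ increases by at least
$\max(p_u-\eta,0)$. By~\eqref{eq:tail} applied to $1-p_u$, step (b) multiplies
$\Psi$ by at most
\[ \Pr[p_u\le1/2]+e^{-\beta/4}\le(1-1/e)^{10\tau}+e^{-z^3/4}\le\eta^2. \]

Let $\hat r\le r$ be the minimum cut value of the current network. The points of
the unit cube that are coordinatewise within $\eta$ of the indicator of a minimum
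cut lie in $\mathcal K$. If $c$ is large enough, they satisfy
$\cE\le\hat r+1/\beta$. Thus, after $a$ steps of type (a) and $b$ of type (b),
\[ a/3+2b\tau\le-\ln\Psi\le(2k+b)\tau+\beta\hat r+1. \]
It follows that
\begin{equation}\label{eq:steps}
a/3+b\tau\le2k\tau+\beta\hat r+1
\qquad\text{and}\qquad
-\ln\Psi\le4k\tau+2\beta\hat r+2.
\end{equation}
Since $\beta\hat r\le z^3k$, the number of steps and $|\cA|$ are both $\tO(k)$.

\paragraph{Progress.}
Consider the end of the phase, before augmenting. The differential entropy of the
density is $\beta\,\mathbb E[\cE]+\ln\Psi$. It is at most zero, since the density
is supported in the unit cube. Convexity and~\eqref{eq:steps} give
\[ \cE(\mu)\le\mathbb E[\cE]\le2\hat r+(4k\tau+2)/\beta. \]
Choose $\theta$ uniformly from $(1-\gamma,1)$ and consider the cut
$\{\src\}\cup\{u\in\cA:\mu_u\ge\theta\}$ in the full residual network. No arc goes
from it to an inactive non-terminal, because (b) does not apply. Every infinite
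arc within $\cA\cup\{\src\}$ satisfies $\mu_u\le\mu_v+\eta$, because
$\mu\in\mathcal K$ and (a) does not apply. Such an arc is cut with probability at
most $\eta/\gamma$, so for large $c$ none is cut with probability at least $3/4$.
The finite arcs contribute at most $\cE(\mu)/\gamma$ in expectation. By Markov's
inequality,
\[ r^*\le2\cE(\mu)/\gamma\le80\tau\hat r+r/2. \]
If $\hat r\ge r/(320\tau)$, replace $r$ by $r-\hat r$ after augmenting. Otherwise
replace it by $3r/4$. After $O(z^2)$ phases we have $r<1$, and the flow is
maximum.

\paragraph{Cost.}
Each step looks for a hidden arc in a known set of potential arcs with active
tails. Discard those already known to be absent. Split the rest into batches of
size $n$ and at most one smaller batch, and search the batches until an arc is
found. An unsuccessful search of a full batch rules out $n$ potential arcs, which
happens at most $|\cA|$ times in a phase. Each step makes $O(1)$ other searches.
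So a phase has cost $k$.

Finally, the non-terminals reachable from $\src$ in the last residual network
have no residual arc to $\snk$, so there are at most $2k$ of them. A graph search
at cost $k$ finds them and gives a minimum cut.
\end{proof}

\begin{corollary}\label{cor:matching}
Let $W\subseteq V$ be explicit and $Z\subseteq V$ accessible. Join each $u\in W$
to $\Gamma(u)-Z$ in a bipartite graph. At cost $|W|$ one can find a maximum
matching $M_1$ and a set $A\subseteq W$ attaining the maximum in K\H{o}nig's
formula
\[ |W|-|M_1|=\max_{A\subseteq W}\bigl(|A|-|\Gamma(A)-Z|\bigr). \]
\end{corollary}
\begin{proof}
Use unit arcs from $\src$ to $W$, hidden arcs from $W$ to a copy of $V$, and unit
arcs from that copy to $\snk$. Apply Lemma~\ref{lem:flow} with $k=|W|$.
\end{proof}

\section{A Schematic Reduction to Small Instances}\label{sec:scheme}

The algorithm runs in stages. A stage receives a set $X\subseteq U$ of sources
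and a number $\nu\ge|X|$ with $z^4<\nu\le m$. It uses the parameters
\[ s=z^4m/\nu,\qquad d_0=\lceil2z^5s\rceil,\qquad K=z^{24}. \]
A list of rows, possibly with repetitions, is \emph{light} if at most a $z^4/\nu$
fraction of its entries belong to $L$. An empty list is light. Note that $U$ is
light exactly when $|L|\le s$.

\subsection{Three Subroutines}

\begin{lemma}[Building a layout]\label{lem:layout}
Given $\rho>0$ and an accessible set $Z_u$ for every row $u$, one can compute a
layout at cost $m$. Suppose that some $S\subseteq\Gamma(L)$ of size $\lambda$
satisfies $|Z_u\triangle S|\le\rho$ for all $u\in L$. Then the layout has defect
at most $z^5\rho$ with probability $1-O(z^{-3})$.
\end{lemma}

\begin{lemma}[Envelopes]\label{lem:envelopes}
Given a layout, $X$, $\nu$ and an integer $1\le d\le d_0$, one can compute the
following at cost $m$: a set $X^*\subseteq X$; for each $x\in X^*$, a set
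$A_x\ni x$ in the block of $x$, with $A_x$ and $\partial A_x$ explicit; and at
most $z+2$ lists of rows. Every row lies in fewer than $K$ sets $A_x$.

Suppose that the defect is at most $d$ and all these lists are light. Let $W$ be
the block containing $L$. Then
\begin{enumerate}
\item[(i)] every $x\in X\cap L$ belongs to $X^*$ and satisfies
$|\partial A_x\cap L|\le z^{-14}d$;
\item[(ii)] $\sum_{x\in X^*\cap W}|\partial A_x\cap L|\le z^7d$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Merging]\label{lem:merge}
Let $W$ be a block, let $\rho>0$, and let $Y,Q\subseteq V$ be explicit. Put
$F=D\cup Y$ and assume $Q\cap F=\emptyset$. At cost $|W|$ one can give every
$u\in W$ an accessible set $Z_u$ and a label $\ell(u)\in V\cup\{\bot\}$.

Suppose that $L\subseteq W$, and let $J\supseteq S-F-Q$ be any set fixed before
the call. With probability $1-O(z^2|J|/\rho)-O(1/n)$, every $u\in L$ satisfies one
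of the following:
\begin{enumerate}
\item[(i)] $\ell(u)\in(Q\cap N[L])-J$;
\item[(ii)] $|Z_u|\ge\lambda$ and $|Z_u-(S\cap F)|\le\rho+|J|+|Y\cap L|$.
\end{enumerate}
\end{lemma}

\subsection{The Reduction}

\paragraph{Algorithm (one stage).}
\begin{enumerate}
\item Record the list $U$. Build a layout from the sets $Z_u=N_G(u)$ with
$\rho=2s$. Set $d=d_0$.
\item While $d\ge1$:
 \begin{enumerate}
 \item Compute envelopes by Lemma~\ref{lem:envelopes} and record its lists. In
 each block $W$, let $Y$ consist of the vertices lying in $\partial A_x$ for at
 least $K$ sources $x\in X^*\cap W$. Put $F=D\cup Y$ and $Q_x=N[A_x]-F$.
 \item Repeat $z^{42}$ times in each block. Select each $x\in X^*\cap W$
 independently with probability $z^{-40}$. Apply Lemma~\ref{lem:merge} with
 $\rho=z^{-11}d$ and with $Q$ the union of the selected sets $Q_x$. For each
 selected $x$, \textbf{output} $(x,C_x)$. Here $C_x$ consists of $x$ and the rows
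 of $W$ whose label lies in $Q_x$ and in no other selected $Q_{x'}$ of this block.
 \item In each block, apply Lemma~\ref{lem:merge} with $Q=\emptyset$ and
 $\rho=z^{-6}d$. Build a new layout from the resulting sets $Z_u$, using
 Lemma~\ref{lem:layout} with $\rho=4z^{-6}d$. Replace $d$ by $\lfloor d/2\rfloor$.
 \end{enumerate}
\item For each $x\in X$, explore the set $A$ reachable from $x$ in the graph $H-D$
of its block. Give up on leaving the block or on reaching more than $s$ vertices.
Otherwise \textbf{output} $(x,A)$.
\item Draw $\lceil\nu/z^3\rceil$ independent uniform entries from every nonempty
recorded list. \textbf{Return} the set $X'$ of rows drawn.
\end{enumerate}

\begin{lemma}\label{lem:stage}
A stage has cost $m$, outputs pairs of total size $\tO(m)$, and returns a set
$X'$ with $|X'|\le\nu/2$. If $X\cap L\ne\emptyset$, then with probability
$1-O(z^{-2})$ it outputs an optimal pair or $X'\cap L\ne\emptyset$.
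\end{lemma}
\begin{proof}
Step 2 has at most $2z$ iterations. One repetition of Step 2(b) outputs pairs of
total size at most $2m$. The cost and output size of Step 3 are
$O(\nu s)=\tO(m)$. There are $O(z^2)$ recorded lists, so
$|X'|=O(\nu/z)\le\nu/2$. This proves the first sentence.

Fix $x^*\in X\cap L$. If some recorded list is not light, Step 4 misses $L$ with
probability at most $e^{-z}$. So we need to follow the execution only while all
recorded lists are light. In particular, $|L|\le s$.

For $u\in L$ we have $N_G(u)-N_G(L)\subseteq L$ and $|N_G(u)|\ge\lambda$. Hence
$|N_G(u)\triangle N_G(L)|\le2s$. This is the common-neighborhood observation
of~\cite{LNPSY,BJMY}. By Lemma~\ref{lem:layout}, the first layout has defect at
most $d_0$ with probability $1-O(z^{-3})$.

Now consider an iteration that starts with defect at most $d$. We show that, with
probability $1-O(z^{-3})$, it outputs an optimal pair or produces a layout of
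defect at most $\lfloor d/2\rfloor$. Work in the block containing $L$, with
sources ranging over $X^*\cap W$. Put $S_0=S-F$, so that $|S_0|\le d$. By
Lemma~\ref{lem:envelopes}(ii),
\[ |Y\cap L|\le z^7d/K\le z^{-11}d. \]

\paragraph{Case 1: $|S_0|>3z^{-11}d$.}
Put $h_x=|\partial A_x\cap L|+|N[A_x]\cap S_0|$. A vertex of $S_0$ lies in fewer
than $K$ envelopes and on fewer than $K$ boundaries. Therefore
\begin{equation}\label{eq:load}
\sum_xh_x\le z^7d+2K|S_0|\le3K|S_0|\le3Kd.
\end{equation}
If $A_x$ meets $L$, then $h_x\ge|S_0|$ by Lemma~\ref{lem:uncross}. So at most $3K$
envelopes meet $L$. If $A_x$ misses $L$, then $|Q_x\cap N[L]|\le h_x$.

Condition on $x^*$ being selected in a repetition of Step 2(b). With probability
$1-o(1)$, no other selected envelope meets $L$. By~\eqref{eq:load}, the expected
sum of $h_x$ over the other selected sources is at most $3z^{-16}d$. So this sum
is at most $z^{-14}d$ with probability $1-o(1)$. Assume both events, and define
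\[ J=(S_0-N[A_{x^*}])\ \cup\bigcup_{\text{selected }x\ne x^*}(Q_x\cap N[L]). \]
Then $J\supseteq S-F-Q$. Lemmas~\ref{lem:uncross} and~\ref{lem:envelopes}(i) bound
the first part by $z^{-14}d$, so $|J|\le2z^{-14}d$. Hence the conclusion of
Lemma~\ref{lem:merge} holds with probability $1-O(1/z)$.

Alternative (ii) of that lemma would give
\[ |S_0|=\lambda-|S\cap F|\le z^{-11}d+|J|+|Y\cap L|\le3z^{-11}d, \]
which is false in this case. So every row of $L$ has its label in
$(Q\cap N[L])-J$. Such a label lies in $Q_{x^*}$ and in no other selected set.
Thus $L\subseteq C_{x^*}$, and $(x^*,C_{x^*})$ is optimal. Each repetition
succeeds with probability at least $z^{-40}/2$, so one succeeds w.h.p.

\paragraph{Case 2: $|S_0|\le3z^{-11}d$.}
In Step 2(c), take $J=S_0$. Since $Q=\emptyset$, with probability $1-O(z^{-3})$
every $u\in L$ satisfies alternative (ii) of Lemma~\ref{lem:merge}. Then
\[ |Z_u-S|\le z^{-6}d+4z^{-11}d\le2z^{-6}d. \]
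As $|Z_u|\ge|S|$, we get $|Z_u\triangle S|\le4z^{-6}d$. By Lemma~\ref{lem:layout},
with probability $1-O(z^{-3})$ the new defect is at most $4d/z\le d/2$. It is an
integer, so it is at most $\lfloor d/2\rfloor$.

\paragraph{Conclusion.}
By a union bound over the iterations, except with probability $O(z^{-2})$ we
record a list that is not light, output an optimal pair, or reach Step 3 with
defect zero. In the last case $\partial L=\emptyset$. The set $A$ explored from
$x^*$ then lies in $L$ and has $N(A)\subseteq D\cap N[L]\subseteq S$. Hence
$(x^*,A)$ is output and is optimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Start with $X=U$ and $\nu=m$. While $\nu>z^4$, run a stage, replace $X$ by $X'$,
and halve $\nu$. At the end, output $(x,U)$ for each of the at most $z^4$
remaining sources. There are at most $z$ stages, which gives the cost and size
bounds. By Lemma~\ref{lem:stage}, with probability $1-O(1/z)$ either some stage
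outputs an optimal pair or the final set $X$ meets $L$. In the latter case one of
the final pairs is optimal.
\end{proof}

\section{Building a Layout (Proof of Lemma~\ref{lem:layout})}\label{sec:layout}

We cluster the sets $Z_u$ by symmetric difference, as~\cite{BJMY} does for
neighborhoods. We implement this with coordinate sampling~\cite{IM} and
exponential shifts~\cite{MPX}. We then choose a matching in each cluster.

\paragraph{Step 1. Estimating distances.}
Draw $z^6$ independent sets $T_i\subseteq V$, each containing every vertex
independently with probability $p=\min(1,1/(z^4\rho))$. For each $i$, sort the
rows by the incidence vector of $Z_u\cap T_i$. A comparison is one search, so the
total cost is $m$. We now know the pseudometric
\[ \delta(u,v)=z^{-6}\,\bigl|\{i:Z_u\cap T_i\ne Z_v\cap T_i\}\bigr|. \]
For $u,v\in L$ its expectation is at most $2\rho p\le2z^{-4}$. If
$|Z_u\triangle Z_v|>z^4\rho$, its expectation is at least $1-1/e$. By Chernoff
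bounds, w.h.p.\ $L$ has $\delta$-diameter at most $4z^{-4}$, and
$\delta(u,v)\le1/2$ implies $|Z_u\triangle Z_v|\le z^4\rho$.

\paragraph{Step 2. Forming the blocks.}
Each row $c$ draws an independent exponential variable $\xi_c$ of rate $10z$. Row
$u$ chooses the center $c$ that maximizes $\xi_c-\delta(u,c)$. Rows with the same
center form a block. With probability $1-O(1/n)$ all shifts are at most $1/2$, and
then every row is within distance $1/2$ of its center.

Fix $u_0\in L$. Condition on the identity of its center and on all other shifts.
By memorylessness, the lead of this center over the runner-up stochastically
dominates an exponential variable of rate $10z$. So the lead exceeds $8z^{-4}$
with probability at least $1-80z^{-3}$. By the triangle inequality, all of $L$
then chooses the same center $c$, and
\[ |Z_c\triangle S|\le\rho':=(z^4+1)\rho. \]

\paragraph{Step 3. Choosing the matchings.}
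For a block $W$ with center $c$, use Corollary~\ref{cor:matching} to find a maximum
matching $M_1$ from $W$ into $V-Z_c$. The identity $u\mapsto u$ is a known matching
that covers $W$. Augment $M_1$ within the union of these two matchings until it
covers $W$, and call the result $M$. Augmenting never uncovers a vertex, so
$|M(W)\cap Z_c|\le|W|-|M_1|$. Set $D=Z_c-M(W)$, which is accessible. The total
cost is $m$.

Consider the block containing $L$. Every nonempty $A\subseteq W$ has
$|\Gamma(A)|\ge|A|+\lambda$. By K\H{o}nig's formula,
\[ |W|-|M_1|\le\max(0,|Z_c|-\lambda)\le\rho'. \]
Hence $|S\cap D|\ge\lambda-2\rho'$. The set $\Gamma(L)-M(L)$ has size $\lambda$ and
contains $S\cap D$. So at most $2\rho'\le z^5\rho$ of its elements lie outside
$D$. \qed

\section{Computing Envelopes (Proof of Lemma~\ref{lem:envelopes})}

\subsection{One Envelope}

Giving every vertex a small sink is a standard way to make a flow local; see, for
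example,~\cite{OZ}. A related way of pushing a cut away from its source is the
approximate furthest minimum cut of~\cite{CMT}.

\begin{lemma}\label{lem:one}
Let $W$ be a block and $x\in W$. Let $\sigma\ge d\ge1$ and weights $w(u)\ge2$, for
$u\in W$, be integers bounded by $n^{O(1)}$. At cost $\sigma$ one can either
reject $x$, or find explicit sets $A$ and $\partial A$ with
\[ x\in A\subseteq W,\qquad|\partial A|\le3zd,\qquad w(A)\le z^{19}\sigma. \]
If $x\in L\subseteq W$, $|\partial L|\le d$ and $w(L)\le\sigma$, then $x$ is not
rejected and $|\partial A\cap L|\le z^{-16}d$.
\end{lemma}
\begin{proof}
Put $c=\lceil(z+2)z^{16}\sigma/d\rceil$ and $\Phi(A)=c|\partial A|+w(A)$.

\paragraph{The network.}
Create a node $v^-$ for each $v\in V$ and a node $v^+$ for each $v\in W$. There is
a hidden arc $u^+\to v^-$ for every arc $(u,v)$ of $H$ with $v\notin D$. For
$v\notin W$, add $v^-\to\snk$ of capacity $c$. For $v\in W$, add
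\[ v^+\xrightarrow{\ \infty\ }v^-,\qquad v^-\xrightarrow{\ c-1\ }v^+,\qquad
   v^-\xrightarrow{\ 1\ }\snk,\qquad v^+\xrightarrow{\ w(v)-1\ }\snk. \]
For $A\subseteq W$, let
$\widehat A=\{v^+:v\in A\}\cup\{v^-:v\in A\cup\partial A\}$. The arcs leaving
$\widehat A$ have total capacity $\Phi(A)$. Any other finite cut with the same
plus-nodes contains $\widehat A$ and has larger capacity.

Join $\src$ to $x^+$ with capacity $cd+\sigma+1=\tO(\sigma)$ and apply
Lemma~\ref{lem:flow}. Reject if this arc is saturated. Otherwise we obtain a set
$A_0$ minimizing $\Phi$ over the subsets of $W$ containing $x$, and a flow of value
$\phi=\Phi(A_0)\le cd+\sigma$. Decompose it into $\phi$ simple unit paths from
$x^+$ to $\snk$. If a path $P$ visits the plus-nodes of $x=v_0,\dots,v_k$ in this
order, write $P[i]=\{v_0,\dots,v_i\}$.

\paragraph{Binary search.}
Give each path the interval $[a_P,b_P]=[0,k]$. For $j=1,\dots,z$, put
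$i_P=\lceil(a_P+b_P)/2\rceil$ and let $A_j$ minimize
\begin{equation}\label{eq:objective}
\Phi(A)+|\{P:P[i_P]\not\subseteq A\}|
\qquad\text{over }A_{j-1}\subseteq A\subseteq W.
\end{equation}
If $P[i_P]\subseteq A_j$, set $a_P=i_P$. Otherwise set $b_P=i_P-1$. We always have
$P[a_P]\subseteq A_j$, and after $z$ rounds $a_P=b_P$. Finally, return a minimizer
$A$ of $\Phi$ over $A_z\subseteq A\subseteq W$.

Since $\Phi(A_j)\le\Phi(A_{j-1})+\phi$, we get $\Phi(A)\le(z+1)(cd+\sigma)$. This
implies the stated bounds on $|\partial A|$ and $w(A)$.

Each minimization is a cut problem. Replace the source arc by infinite arcs from
$\src$ to the plus-nodes of the previous set. For~\eqref{eq:objective}, also add a
node for each path $P$, with a unit arc from $\src$ and infinite arcs to the
plus-nodes of $P[i_P]$. The flow value is at most $(z+1)\phi$, and only $\phi$
non-terminals lack a sink arc. By Lemma~\ref{lem:flow}, the total cost is $\sigma$.

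\paragraph{Correctness.}
Assume the hypotheses on $L$. Then $\Phi(L)\le cd+\sigma$, so $x$ is not rejected.
By~\eqref{eq:union},
\begin{equation}\label{eq:addL}
\Phi(B\cup L)\le\Phi(B)+\sigma\qquad\text{whenever }x\in B\subseteq W.
\end{equation}
Put $L_0=L\cup A_0$, and let $k_P$ be the largest index with
$P[k_P]\subseteq L_0$. Call $P$ \emph{lost} once $b_P<k_P$. A path that becomes lost
in round $j$ has $P[i_P]\not\subseteq A_j$ but $P[i_P]\subseteq A_j\cup L$. Comparing
$A_j$ with $A_j\cup L$ in~\eqref{eq:objective} and using~\eqref{eq:addL} shows that
at most $\sigma$ paths become lost in this round. So at most $z\sigma$ paths are
ever lost, and every other path has $P[k_P]\subseteq A$.

Let $S^*=\partial L-N[A]$. It is a subset of $\partial L_0$. Charge each path to the
first arc on which it leaves $\widehat{L_0}$. Suppose that this arc starts at $v^-$
for some $v\in S^*$. Then $v$ has an in-neighbor in $P[k_P]$. Since $v\notin N[A]$,
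the path is lost. The arcs leaving these nodes $v^-$ account for capacity $c|S^*|$
of the cut. Hence
\[ \phi-z\sigma\le\Phi(L_0)-c|S^*|\le\phi+\sigma-c|S^*|, \]
which gives $c|S^*|\le(z+1)\sigma$.

The final minimization ensures that $\Phi(A\cup L)\ge\Phi(A)$. By the equality
in~\eqref{eq:union},
\[ c\,|\partial A\cap L|\le c|S^*|+\sigma\le(z+2)\sigma. \]
The choice of $c$ now gives $|\partial A\cap L|\le z^{-16}d$.
\end{proof}

\subsection{Limiting the Overlap}

\begin{proof}[Proof of Lemma~\ref{lem:envelopes}]
Put $\sigma=3d_0$ and $B_0=U$. For $i=0,1,\dots$, while $B_i\ne\emptyset$, let
\[ \omega_i=\Bigl\lfloor\frac{d_0\nu}{z^4|B_i|}\Bigr\rfloor\ge1,\qquad
   w_i(u)=2+\omega_i\cdot\mathbf 1[u\in B_i]. \]
Apply Lemma~\ref{lem:one} with weights $w_i$ to each $x\in X$ in its own block.
Call the result $A_x^i$ if $x$ is not rejected. Let $B_{i+1}$ consist of the rows
of $B_i$ that lie in at least $K$ of these sets. We have
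\[ |A_x^i\cap B_i|\le z^{19}\sigma/\omega_i\le6z^{23}|B_i|/\nu. \]
Summing over $x$ gives $|B_{i+1}|\le6|B_i|/z\le|B_i|/2$. So there are at most $z+1$
rounds.

Let $X^*$ be the set of sources that are never rejected, and put
$A_x=\bigcap_iA_x^i$. Every row belongs to $B_i-B_{i+1}$ for some $i$, so it lies in
fewer than $K$ sets $A_x$. Also $\partial A_x\subseteq\bigcup_i\partial A_x^i$, so
$|\partial A_x|\le z^3d$. We list $\partial A_x$ with $|A_x|+|\partial A_x|$
searches. The total number of searches is $\tO(\nu\sigma)=\tO(m)$.

The returned lists are the nonempty sets $B_i$ and one more list. The latter is the
concatenation, over $x\in X^*$, of the rows of the block of $x$ that lie in
$\partial A_x$. Its length is at most $\nu z^3d$.

Suppose that the defect is at most $d$ and all lists are light. Then $|L|\le s$ and
$\omega_i|L\cap B_i|\le d_0$, so $w_i(L)\le\sigma$. By Lemma~\ref{lem:one}, no
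$x\in X\cap L$ is rejected, and each has
$|\partial A_x\cap L|\le(z+1)z^{-16}d\le z^{-14}d$. This proves (i). The sum in (ii)
counts the entries of the last list that belong to $L$, so it is at most
$(z^4/\nu)\cdot\nu z^3d=z^7d$.
\end{proof}

\section{Merging Clusters (Proof of Lemma~\ref{lem:merge})}\label{sec:merge}

\paragraph{Paths out of a cluster.}
Let $C\subseteq W$ be a cluster with root $r\in C$, and put $I=C-F-Q$. Find a
maximum family of paths in $H$ that start at $r$, are otherwise disjoint, have their
interiors in $I$, and end outside $I\cup N[r]$. Add the one-arc paths from $r$ to
$N(r)-I$. Let $Z(C,r)$ be the set of endpoints of all these paths.

The first family has at most $|C|$ paths. To compute it, split each vertex of
$I-\{r\}$ by a unit arc, and give each vertex outside $I\cup\{r\}$ a unit sink arc.
The arcs of $H$ are hidden arcs, except that we omit those into $r$ or into
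$N(r)-I$. Lemma~\ref{lem:flow} finds the family at cost $|C|$. We do not list the
one-arc paths. The set $Z(C,r)$ is nevertheless accessible, because $I=C-Y-Q$ is
explicit.

We need two properties:
\begin{equation}\label{eq:ends}
|Z(C,r)|\ge\lambda,\qquad\text{and}\qquad
|Z(C,r)-N[L]|\le|J\cap C|\ \text{ if }r\in L.
\end{equation}
By Menger's theorem, some set $T\not\ni r$, of the same size as the first family,
meets every path eligible for that family. Let $A$ consist of $r$ and the vertices
of $I-T$ reachable from $r$ through $I-T$. Then $N(A)\subseteq T\cup(N(r)-I)$, so
$|Z(C,r)|\ge|N(A)|\ge\lambda$. For the second property, a path from $r\in L$ that
ends outside $N[L]$ has an interior vertex in $S\cap I\subseteq J\cap C$. Different
paths have different interior vertices.

\paragraph{Algorithm.}
Start with every row of $W$ as the root of an unfinished singleton cluster. Let
$p=\min(1,3z/\rho)$. Run $10z$ rounds, each with fresh randomness.
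\begin{enumerate}
\item Compute $Z(C,r)$ for every unfinished cluster and store it at the root.
\item Sample each vertex of $V$ independently with probability $p$. All clusters use
this same sample.
\item Each unfinished cluster searches for a sampled vertex $v\in Z(C,r)-F$. If there
is none, it finishes with label $\bot$. If $v\in Q$ or $v\notin W$, it finishes with
label $v$. Otherwise $v$ belongs to another cluster, which becomes its target.
\item Every cluster, finished or not, flips a fair coin. An unfinished cluster joins
its target if it has tails and the target has heads. The merged cluster keeps the
root, stored set, status and label of the target.
\end{enumerate}
At the end, each row $u$ receives the label of its cluster, and $Z_u$ is the set
stored at its root. Unfinished clusters get label $\bot$. The clusters are disjoint,
so each round has cost $|W|$.

\paragraph{Analysis.}
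In each round, an unfinished root finishes or stops being a root with probability at
least $1/4$. So all clusters are finished at the end with probability $1-O(1/n)$. A
cluster with $|Z(C,r)-F|>\rho$ finds no sampled vertex with probability at most
$e^{-3z}$. Hence, with probability $1-O(1/n)$, every cluster that finishes with label
$\bot$ has $|Z(C,r)-F|\le\rho$ at that time.

Call a vertex \emph{dangerous} in a round if it lies in $J$, or in $Z(C,r)-N[L]$ for
an unfinished cluster with $r\in L$. By~\eqref{eq:ends} and the disjointness of the
clusters, at most $2|J|$ vertices are dangerous. They are determined before the
sample is drawn. So the probability of ever sampling a dangerous vertex is at most
$20zp|J|=O(z^2|J|/\rho)$. Assume that none of these failures occurs.

A cluster rooted in $L$ can then choose only a vertex $v\in N[L]-F-J$. If
$v\notin Q$, then $v\in L$, because $S-F-Q\subseteq J$. It follows by induction on
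the rounds that every cluster meeting $L$ has its root in $L$: such a cluster can
join only another cluster that meets $L$.

Let $u\in L$, so that its final root $r$ lies in $L$. If $\ell(u)\ne\bot$, the
previous paragraph gives $\ell(u)\in(Q\cap N[L])-J$, which is (i). Otherwise
$|Z_u-F|\le\rho$. Since $F\cap L=Y\cap L$,
\[ Z_u-(S\cap F)\subseteq(Z_u-F)\cup(Z_u-N[L])\cup(Y\cap L). \]
Together with~\eqref{eq:ends}, this gives (ii). \qed

\section{Proof of the Main Theorem}\label{sec:final}

\paragraph{From global cuts to a single sink.}
This step adapts the reduction in~\cite{BJMY}. For $t\in V$, let
$U_t=\{u:t\notin\Gamma(u)\}$. It can be listed at cost $|U_t|+1$. For every nonempty
$A\subseteq U_t$, the set $N_G(A)$ separates $A$ from $t$, so $|N_G(A)|\ge\kappa(G)$.

Draw independent uniform sinks $t$ until the sum of the numbers $|U_t|+1$ reaches
$10n$. The sum is then at most $11n$. Apply Theorem~\ref{thm:list} to each nonempty
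$U_t$. Do this both for $G$ and for its reversal, which has the same separators. We
use $\tO(n^{3/2})$ queries and obtain pairs of total size $\tO(n)$. If there are no
pairs, output $n-1$ and any $n-1$ vertices. This handles the complete graph.

Otherwise $V$ has a partition $(L',S',R')$ with $L',R'\ne\emptyset$,
$|S'|=\kappa(G)$, and no arc from $L'$ to $R'$. In one of the two orientations we may
assume $|R'|\ge|L'|$. All in-degrees are at least $\kappa(G)$, so every $t$ satisfies
\[ |U_t|+1\le n-\kappa(G)\le2|R'|. \]
Thus at least $5n/|R'|$ sinks are drawn. With probability at least $1-e^{-5}$, one of
them lies in $R'$, and then $L'\subseteq U_t$. For this sink, Theorem~\ref{thm:list}
gives a pair with $\val(x,C)=\kappa(G)$, except with probability $O(1/z)$.

\paragraph{Evaluating the pairs.}
For $A\subseteq C-\{x\}$ we have
$|N_G(A\cup\{x\})|=|N_G(x)|+|\Gamma(A)-\Gamma(x)|-|A|$. Hence
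\[ \val(x,C)=|N_G(x)|-\max_{A\subseteq C-\{x\}}
   \bigl(|A|-|\Gamma(A)-\Gamma(x)|\bigr). \]
Corollary~\ref{cor:matching} finds this maximum, and a set attaining it, at cost
$|C|$. Doing so for every pair, in its own orientation, takes $\tO(n^{3/2})$ queries.

After that, the value of any one pair can be computed exactly with $n$ queries, by
reading the row of $x$ in the adjacency matrix. There are $\tO(n)$ pairs, so
Fact~\ref{fact:search} finds a best pair with $\tO(n^{3/2})$ queries. For its stored
set $A$, we list the separator $N_G(A\cup\{x\})$ with one search per vertex.

The output is correct with probability at least $1-e^{-5}-O(1/z)\ge2/3$. Stopping any
execution that exceeds the query bound makes that bound worst-case. This proves
Theorem~\ref{thm:main}. \qed

\end{document}
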